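# A short proof of the erasure theorem for maximally recoverable codes with availability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas and Lalitha proved that maximally recoverable codes with locality and availability correct all "simple" erasure patterns, and no others when the repair sets overlap in $t=1$ symbol. We prove this in about a page, using only Vandermonde matrices and counting. One further lemma, also proved from scratch, gives explicit codes that meet or improve all three of their field-size bounds. The same lemmas determine the correctable patterns and give explicit maximally recoverable codes for every $t$.

## 1. Statements

### Setting

We use the definitions of [1]. Fix positive integers $r,\delta,t,g,N$ and put $a=\delta-1$. Assume $t\le\min\{r,a\}$, as the definition of availability in [1] requires.

The coordinate set $[n]$ is split into $g$ *blocks* $B_i$. Each block is split into a *core* $T_i$ of size $t$ and $N$ *petals* $P_{ij}$ of size $r+a-t\ge a$. The *repair sets* are $R_{ij}=T_i\cup P_{ij}$. Put
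$$T=\bigcup_i T_i,\qquad b=|B_i|=n/g,\qquad d=b-Na=t+N(r-t).$$
Fix a dimension $1\le k\le gd$ and put $h=gd-k$. Then
$$n-k=gNa+h. \tag{1}$$

A code $C\subseteq F^n$ *corrects* $E\subseteq[n]$ if any two codewords that agree outside $E$ are equal. If $C$ has dimension $k$, this forces $|E|\le n-k$ (the Singleton bound). Nonlinear codes with $|F|^k$ words are allowed.

- An *LRC* is a code of dimension $k$ in which two codewords that differ in at most $a$ positions of a repair set agree on that set.
- It has *information availability* if it corrects $[n]\setminus T$. This forces $k\le gt$.
- An *MR-LRC* is an LRC with information availability that corrects every pattern corrected by some LRC with information availability. As in [1], the competing code has the same parameters but may be over another field.

A set $L$ is *locally correctable* if it has at most $a$ elements in every petal, and every block has a repair set containing at most $a$ elements of $L$. A pattern $E$ is *simple* if $E\setminus X$ is locally correctable for some $X$ with $|X|\le h$.

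The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 1]). *An MR-LRC corrects every simple pattern. If $t=1$, it corrects no other pattern.*

### Previous work

For $N=1$ the result is classical [2, 3]. The survey [4, Theorem 3] gives a short proof of that case, building a separate code for each pattern. An analogous "local pattern plus $h$ erasures" theorem holds for grid topologies [5].

For general $N$, the only proof I know is that of [1]. Its first half rests on a construction from maximum sum-rank distance (MSRD) codes, whose existence and properties are imported from [6, 8]. Its second half modifies a pattern repeatedly through several cases, tracking both correctability and simplicity.

The paper [1] gives three explicit constructions that correct all simple patterns, extending [3, 8, 9, 10, 11]. Their field sizes are
$$O(\max\{g+1,r+a\})^{d},\qquad O(\max\{g+1,r+a\})^{hN}\ \text{ for } h\le r,\qquad O(b-1)^{gNa+h}. \tag{2}$$
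Each is verified by its own block-matrix computation. For $t>1$, that paper shows by example that non-simple patterns can be correctable. It neither determines these patterns nor constructs MR-LRCs in that case.

### What is new

The main contribution is the proof of Theorem A in Section 2, which is independent of the later sections. It uses no field extensions, MSRD codes or skew polynomials.

Section 3 replaces the three constructions by one, with a self-contained proof.

**Theorem B.** *Let $h\ge1$ and let $q$ be a prime power. In each case below there is an explicit linear LRC over $\mathbb F_{q^m}$ that corrects all simple patterns. It has information availability if $k\le gt$.*

| Case | Condition on $q$ | Degree $m$ |
|---|---|---|
| (i) | $q\ge\max\{g+1,r+a\}$ | $d$ |
| (ii) | $q\ge\max\{g+1,r+a\}$ | $hN$ |
| (iii) | $q\ge\max\{g+1,b\}$ | $h+a\min\{h,N\}$ |

This implies all three bounds in (2). Case (ii) drops the hypothesis $h\le r$. The exponent in (iii) is at most $\delta h$, regardless of $g$ and $N$. Section 4 also gives short proofs for the original three constructions in their full generality.

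Section 5 settles the case $t>1$. Call a set *sparse* if it has at most $a$ elements in every petal and at most $Na$ elements in every block. Call $E$ *admissible* if $E\setminus X$ is sparse for some $X$ with $|X|\le h$. Locally correctable sets are sparse, so simple patterns are admissible.

**Theorem C.** *For every $t$, a pattern is corrected by some LRC if and only if it is admissible. More precisely, let $q\ge\max\{N+2,r+a\}$ be a prime power with $q^a\ge\max\{g+1,b\}$, and let $m=\min\{d,Na+h\}$. There is an explicit linear LRC over $\mathbb F_{q^{am}}$ that corrects all admissible patterns. If $k\le gt$, it is an MR-LRC.*

The field-size lower bound in [1] is a separate result and is not treated here.

## 2. Proof of Theorem A

### Simple patterns are correctable

Let $F$ be any field with at least $r+a$ elements. Give each coordinate $x$ a label $\alpha_x\in F$, with distinct labels inside each repair set. For example, use $t$ labels on every core and $r+a-t$ other labels on every petal. Write
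$$p_e(c,S)=\sum_{x\in S}\alpha_x^e\,c_x\qquad(\text{with }0^0=1).$$
Invertibility of Vandermonde matrices gives the following fact.

**(V)** If the labels on $S$ are distinct, $c$ has at most $w$ nonzero entries in $S$, and $p_e(c,S)=0$ for $0\le e<w$, then $c$ vanishes on $S$.

Define
$$V=\{c\in F^n:\ p_e(c,R_{ij})=0\text{ for all }i,j\text{ and }0\le e<a\}.$$
By (1), $\dim V\ge k+h$. By (V), every $k$-dimensional subspace of $V$ is an LRC. Let $V(E)$ be the space of words of $V$ supported in $E$. A subspace $C\subseteq V$ corrects $E$ exactly when $C\cap V(E)=0$.

**Lemma 1.** *If $L$ is locally correctable, then $V(L)=0$. If $E$ is simple, then $\dim V(E)\le h$. If $k\le gt$, then $[n]\setminus T$ is simple.*

*Proof.* Let $c\in V(L)$. In each block, (V) makes $c$ vanish on one repair set, hence on the core. Then (V) applies to the other repair sets, so $c=0$.

If $E\setminus X$ is locally correctable, restriction to $X$ is therefore injective on $V(E)$. This gives the second claim.

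For the third, keep $a$ elements of each petal and let $X$ consist of the other petal elements. Then $|X|=gN(r-t)=h+k-gt\le h$. ∎

Now suppose an MR-LRC is given, so $k\le gt$, and let $E$ be simple. As in [4], it suffices to find a competing code for this one pattern. Choose $c_1,\dots,c_k\in V$ in turn, with $c_{s+1}$ outside both
$$V(E)+\langle c_1,\dots,c_s\rangle\qquad\text{and}\qquad V([n]\setminus T)+\langle c_1,\dots,c_s\rangle .$$
This is possible because both spaces have dimension at most $h+s<\dim V$, and no vector space is a union of two proper subspaces.

The span of $c_1,\dots,c_k$ is an LRC that meets $V(E)$ and $V([n]\setminus T)$ only in $0$. So it corrects $E$ and has information availability. By definition, the MR-LRC corrects $E$ too.

### The converse

Like [1], we pad the pattern and apply the Singleton bound. Choosing a maximal sparse subset lets us do this in one step, for every $t$.

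**Lemma 2.** *Every pattern $E$ corrected by an LRC is admissible.*

*Proof.* Let $L$ be a maximal sparse subset of $E$, and put $X=E\setminus L$. Call a block *full* if it contains $Na$ elements of $L$. In a block that is not full, maximality implies that every element of $X$ lies in a petal containing $a$ elements of $L$.

Form $E'$ from $E$ as follows. In each block that is not full, remove the core, and pad each petal having fewer than $a$ erasures up to exactly $a$. Each petal $P$ of such a block then contains $a+|X\cap P|$ elements of $E'$. So every block, full or not, satisfies
$$|E'\cap B_i|=Na+|X\cap B_i|.$$

The code corrects $E'$. Indeed, take two codewords that agree outside $E'$. They agree on each padded petal, because its repair set contains only $a$ elements of $E'$. Hence they agree outside $E$, and so are equal.

Therefore $gNa+|X|=|E'|\le n-k$, and (1) gives $|X|\le h$. ∎

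It remains to note that for $t=1$ every sparse set $L$ is locally correctable. If $L$ misses the core of a block, any repair set of that block contains at most $a$ elements of $L$. Otherwise the petals of the block contain at most $Na-1$ elements of $L$. Then some petal contains at most $a-1$, and its repair set contains at most $a$.

Thus admissible patterns are simple when $t=1$, and Theorem A is proved. ∎

## 3. Explicit codes

### One algebraic lemma

Let $F=\mathbb F_{q^m}$, and let $\sigma$ generate its Galois group over $\mathbb F_q$, for example $\sigma(z)=z^q$. Let a finite set $\Omega$ be split into *parts* $\Omega_1,\dots,\Omega_s$. Let $\mu_1,\dots,\mu_s\in F^*$ have distinct norms over $\mathbb F_q$. When $q>s$, one can take $\mu_i=\gamma^i$ with $\gamma$ primitive in $F$.

Define $\theta:F^\Omega\to F^\Omega$ by
$$(\theta c)_x=\mu_i\,\sigma(c_x)\qquad(x\in\Omega_i).$$
This map preserves supports. If $\lambda$ is a linear form on $F^\Omega$, then so is $\sigma^{-e}\circ\lambda\circ\theta^e$. Hence $\lambda(\theta^ec)=0$ is a linear condition on $c$.

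Call a nonzero vector *pure* if its entries lie in $\mathbb F_q$ and its support lies in one part.

**Lemma 3.** *Let $W\subseteq F^\Omega$ be a subspace with $\theta W\subseteq W$ and $\dim W\le w$. Let $\lambda$ be a linear form that is nonzero on every pure vector of $W$. If $c\in W$ and $\lambda(\theta^ec)=0$ for $0\le e<w$, then $c=0$.*

*Proof.* Let $W_e=\{c\in W:\lambda(\theta^fc)=0\text{ for }0\le f<e\}$, and suppose $W_w\ne0$. The $w+1$ spaces $W_0\supseteq\dots\supseteq W_w$ have dimensions in $\{1,\dots,w\}$, so $W_e=W_{e+1}\ne0$ for some $e$. Then $\lambda$ vanishes on $W_e$, and $\theta W_e=\theta W_{e+1}\subseteq W_e$.

Take a nonzero $v\in W_e$ of minimal support. Scale it so that $v_y=1$ for some $y$, say $y\in\Omega_i$. The vector $\theta v-\mu_iv$ lies in $W_e$ and is supported in $\operatorname{supp}(v)\setminus\{y\}$, so it is zero. Thus
$$\mu_l\,\sigma(v_x)=\mu_i\,v_x\qquad\text{for all }x\in\Omega_l\cap\operatorname{supp}(v).$$
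Taking norms gives $l=i$, and then $\sigma(v_x)=v_x$. So $v$ is pure and $\lambda(v)=0$, a contradiction. ∎

The lemma is a reformulation of the known rank theorem behind linearized Reed–Solomon codes [6, 7]. The minimal-support step is Artin's classical argument from Galois theory. Stabilizing Frobenius chains are familiar from rank-metric coding; see for example [12]. The formulation above can be applied to $V(E)$ directly, with no column operations.

### Proof of Theorem B

Define $V$ over $F=\mathbb F_{q^m}$ using labels in $\mathbb F_q$. In case (iii), make the labels distinct on each whole block. Take the blocks as the parts. Each equation defining $V$ has coefficients in $\mathbb F_q$ and involves one block, so $\theta V(E)\subseteq V(E)$ for every $E$.

We will choose linear forms $\varphi_{i1},\dots,\varphi_{im}$ in the coordinates of $B_i$, with coefficients in $\mathbb F_q$, that have the following property.

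**(∗)** If $E$ is simple, $v\in V(E\cap B_i)$, and $\varphi_{iu}(v)=0$ for all $u$, then $v=0$.

Given such forms and a basis $\omega_1,\dots,\omega_m$ of $F$ over $\mathbb F_q$, put
$$\lambda=\sum_{i,u}\omega_u\varphi_{iu},\qquad C=\{c\in V:\ \lambda(\theta^ec)=0\text{ for }0\le e<h\}.$$
For a pure vector $v$ in block $B_i$, the coordinates of $\lambda(v)$ in this basis are the $\varphi_{iu}(v)$. So for simple $E$, property (∗) makes $\lambda$ nonzero on every pure vector of $V(E)$. Lemmas 1 and 3 now give $C\cap V(E)=0$.

Clearly $\dim C\ge k$. Equality holds because there is a simple pattern of size $n-k$: take $a$ elements of each petal and $h$ more coordinates. If $k\le gt$, then $C$ corrects $[n]\setminus T$ by Lemma 1.

It remains to choose the forms.

**(i)** Delete $a$ coordinates from each petal of $B_i$ and take the remaining $d$ coordinate forms. If they vanish on $v$, its support is locally correctable, so $v=0$.

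**(ii)** Take the $hN$ forms $p_e(\cdot,R_{ij})$ with $a\le e<a+h$ and $j\in[N]$. If they vanish on $v$, then $p_e(v,R_{ij})=0$ for all $e<a+h$. The pattern $E$ has at most $a+h$ elements in each petal of $B_i$ and in one of its repair sets. The first paragraph of the proof of Lemma 1, with $a+h$ in place of $a$, gives $v=0$.

**(iii)** Take the $t$ coordinates of $T_i$ and the forms $p_e(\cdot,B_i)$ for $a\le e<m$. Since $t\le a$, these are at most $m$ forms; let any others be zero. Suppose they vanish on $v$. Then $v$ is zero on the core, so also
$$p_e(v,B_i)=\sum_jp_e(v,R_{ij})=0\qquad(0\le e<a).$$
Let $E\setminus X$ be locally correctable, with $|X|\le h$. By (V), a petal on which $v$ is nonzero carries more than $a$ nonzero entries, and so meets $X$. There are thus at most $\min\{h,N\}$ such petals. Hence $v$ has at most $h+a\min\{h,N\}=m$ nonzero entries, and (V) gives $v=0$. ∎

The weight count in (iii) parallels the one used for disjoint repair sets; see [3, 4].

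**Comparison with (2).** Cases (i) and (ii) give the first two bounds. For the third, take $q$ to be the least allowed power of $2$.

- If $g<b$, case (iii) has field size at most $(2b)^{Na+h}$.
- If $g\ge b$, case (i) has field size at most $(2g)^b\le(2b)^g$, since $b\ge2$ and $x^{1/x}$ decreases for $x\ge4$.

Both are at most $(4(b-1))^{gNa+h}$. Finally, if $h=0$, then $V$ itself corrects all simple patterns, over any field with at least $r+a$ elements.

## 4. The three original constructions

For completeness we also prove [1, Theorems 3–5], the first two of which allow any MSRD code as input. Nothing else in this paper depends on this section.

Let $V\subseteq\mathbb F_{q^m}^n$ now be defined by imposing the checks of any $[r+a,r]$ MDS code over $\mathbb F_q$ on each repair set. Lemma 1 holds with the same proof. Each $V(E)$ has a basis of pure vectors, since its equations are over $\mathbb F_q$ and each involves one block.

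The *sum-rank weight* of a vector is the sum, over the parts, of the dimension of the $\mathbb F_q$-span of its entries in that part. A linear combination of $s$ pure vectors has weight at most $s$. A linear $[n',k']$ code is *MSRD* if all its nonzero words have weight greater than $n'-k'$.

We check erasure correction below. Dimension and information availability then follow as in Section 3.

**Construction 1.** The codewords are $c=u\operatorname{diag}(D,\dots,D)$. Here $u$ lies in a $[gd,k]$ MSRD code with $g$ parts of size $d$, and $D\in\mathbb F_q^{d\times b}$ is a generator matrix of one block of $V$.

Since $D$ has full row rank, $u$ and $c$ have the same weight. If $c$ is supported on a simple pattern $E$, this weight is at most $\dim V(E)\le h=gd-k$. Hence $u=0$. ∎

**Construction 2.** The code is $\{c\in V:GQc=0\}$. Here $G$ generates a $[ghN,h]$ MSRD code with $g$ parts of size $hN$. The map $Q$ applies to each repair set $h$ further checks over $\mathbb F_q$, which together with the local checks form a matrix with any $a+h$ columns independent.

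Let $E$ be simple. As in case (ii), $Q$ is injective on $V(E)$. So it maps a pure basis of $V(E)$ to at most $h$ independent pure vectors. Extend these by unit vectors to exactly $h$ independent pure vectors, the columns of a matrix $U$.

If $zGU=0$, the entries of the codeword $zG$ satisfy $h$ independent $\mathbb F_q$-relations, each within one part. Its weight is then at most $ghN-h$, so $z=0$. Thus $GU$ is invertible, and $GQ$ is injective on $V(E)$. ∎

**Construction 3.** The code consists of the $c\in V$ with
$$\sum_i\sum_{x\in B_i}\beta_x^{q^e}\,\eta_i^{(q^e-1)/(q-1)}\,c_x=0\qquad(0\le e<h).$$
Here the $\eta_i\neq0$ have distinct norms, and any $\ell$ or fewer of the $\beta_x$ in one block are independent over $\mathbb F_q$.

Let $\sigma$ be the inverse of $z\mapsto z^q$, let $\mu_i=\sigma(\eta_i)$, and let $\lambda(c)=\sum_x\beta_xc_x$. The displayed sum equals $\lambda(\theta^ec)^{q^e}$. By Lemma 3, the code corrects every $E$ with $|E|\le\ell$ and $\dim V(E)\le h$. This is [1, Theorem 5]. For $\ell=gNa+h$ it covers all simple patterns. ∎

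## 5. Proof of Theorem C

Lemma 2 shows that only admissible patterns are correctable. For the construction we apply Lemma 3 twice, first inside a block and then across blocks.

**Inside a block.** Let $K=\mathbb F_{q^a}$, with basis $\omega_0,\dots,\omega_{a-1}$ over $\mathbb F_q$. Choose labels in $\mathbb F_q$ as in Section 2. Fix a block $B_i$ and take its core and petals as the parts. There are $N+1<q$ parts, so Section 3 provides a map $\theta$ on $K^{B_i}$. Put
$$\lambda(c)=\sum_{e=0}^{a-1}\omega_e\,p_e(c,B_i).$$
Let $H_i$ be the $Na\times b$ matrix over $K$ whose rows are the linear forms $\sigma^{-e}\circ\lambda\circ\theta^e$ for $0\le e<Na$. It has two properties.

**(H1)** *The columns indexed by a sparse set $L\subseteq B_i$ are independent.*

A pure vector supported in $L$ has at most $a$ nonzero entries, because $L$ is sparse and $t\le a$. By (V), $\lambda$ is nonzero on it. Apply Lemma 3 with $W=K^L$ and $w=Na$.

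**(H2)** *Any $a$ columns of a petal $P$ span all the columns of $P$.*

The vectors supported in $P$ with $p_e(c,P)=0$ for $0\le e<a$ form a $\theta$-invariant space on which $\lambda$ vanishes. This space lies in $\ker H_i$ and has codimension at most $a$ in $K^P$. So the columns of $P$ have rank at most $a$. Any $a$ of them are independent by (H1).

**The local code.** Both properties persist over the degree $m$ extension $F$ of $K$. Let
$$V'=\{c\in F^n:\ H_i\,(c|_{B_i})=0\text{ for all }i\}.$$
Then $\dim V'\ge k+h$. By (H1), $V'(L)=0$ for sparse $L$. As in Lemma 1, it follows that $\dim V'(E)\le h$ for admissible $E$.

Suppose $c\in V'$ has at most $a$ nonzero entries in $R_{ij}$. By (H2), we can change $c$ on each other petal of $B_i$ so that it has at most $a$ nonzero entries there and stays in $V'$. Its support in $B_i$ is now sparse, hence empty by (H1). So the original $c$ vanishes on $R_{ij}$. Thus every $k$-dimensional subspace of $V'$ is an LRC.

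**Across blocks.** Repeat the proof of Theorem B with base field $K$, with $V'$ in place of $V$, and with "admissible" in place of "simple". This is allowed since $|K|>g$. Only the choice of forms satisfying (∗) needs checking.

- If $m=d$, use the forms of case (i). The deleted coordinates form a sparse set, so (H1) gives (∗).
- If $m=Na+h$, use the forms $\sum_{x\in B_i}\xi_x^ec_x$ for $0\le e<m$, with the $\xi_x\in K$ distinct on each block. An admissible pattern has at most $m$ elements in a block, so (V) gives (∗).

The resulting LRC corrects every admissible pattern. If $k\le gt$, these include $[n]\setminus T$, so it has information availability. By Lemma 2, it is then an MR-LRC. ∎
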